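\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title{A short proof of T\'oth's theorem\\ on the ultimate categorical independence ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ultimate categorical independence ratio $A(G)$ is the limit of the independence ratios of the categorical powers of a graph $G$. Let $a(G)$ be the largest value of $\frac{|U|}{|U|+|N_G(U)|}$ on the nonempty independent sets $U$ of $G$. Answering a question of Alon and Lubetzky, T\'oth proved that $A(G)$ equals $a(G)$ when $a(G)\le\frac12$, and equals $1$ otherwise. We give a short proof of this theorem and of the product inequality behind it. The expansion of independent sets is restated as an inequality for all vertex sets, and two instances of this inequality are added. The same method determines $a(G\times H)$ for all graphs $G$ and $H$.
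\end{abstract}

\section{Introduction}\label{sec1}

All graphs are finite and simple, with at least one vertex. We write $i(G)=\alpha(G)/|V(G)|$ for the \emph{independence ratio} of $G$. The \emph{categorical product} $G\times H$ has vertex set $V(G)\times V(H)$, and $(x,y)$ is adjacent to $(x',y')$ when $xx'\in E(G)$ and $yy'\in E(H)$. The product of $k$ copies of $G$ is denoted by $G^{\times k}$. If $U$ is independent in $G^{\times k}$, then $U\times V(G)$ is independent in $G^{\times(k+1)}$. So $i(G^{\times k})$ is nondecreasing, and the \emph{ultimate categorical independence ratio}
\[A(G)=\lim_{k\to\infty}i(G^{\times k})\]
of Brown, Nowakowski and Rall \cite{bnr} is well defined.

For $S\subseteq V(G)$, let $N_G(S)$ be the set of all vertices with a neighbor in $S$. Note that $N_G(S)$ may meet $S$; the two are disjoint exactly when $S$ is independent. Following Alon and Lubetzky \cite{al}, put
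\[a(G)=\max_{U\ne\emptyset\textnormal{ independent}}\frac{|U|}{|U|+|N_G(U)|}
\qquad\textnormal{and}\qquad
a^*(G)=\begin{cases}a(G)&\textnormal{if }a(G)\le\frac12,\\ 1&\textnormal{otherwise.}\end{cases}\]
Clearly $i(G)\le a(G)\le a^*(G)$, and the results of \cite{bnr} give $A(G)\ge a^*(G)$. This led to two questions.

\begin{question}[\cite{al}]\label{strong}
Is $A(G)$ always equal to $a^*(G)$?
\end{question}

\begin{question}[\cite{al}]\label{weak}
Is $i(G\times H)$ always at most $\max\{a^*(G),a^*(H)\}$?
\end{question}

T\'oth \cite{t} showed that both answers are positive. Her main result is that
\begin{equation}\label{main}
a(G\times H)\le\max\{a(G),a(H)\}\qquad\textnormal{whenever }\min\{a(G),a(H)\}\le\tfrac12.
\end{equation}
Her proof, the only earlier one known to us, refines a partition used by Zhu \cite{z} for the fractional version of Hedetniemi's conjecture. It cuts an independent set of $G\times H$ into three parts, adds an auxiliary set, and constructs from these two disjoint subsets of the neighborhood.

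Here we prove (\ref{main}) without this construction. As in \cite{t}, we move first in the direction of $G$ and then in the direction of $H$. But we take the whole neighborhood each time, so that the two changes in size simply add up. The intermediate set need not be independent, and so we need an expansion bound for arbitrary sets. Section~\ref{sec2} obtains it from an argument going back to Tutte. In Section~\ref{sec3} we answer both questions, and in Section~\ref{sec4} we find the exact value of $a(G\times H)$. No earlier result is used without proof.

\section{A quantitative form of Tutte's lemma}\label{sec2}

Tutte \cite{tu} showed that if $|N_G(S)|\ge|S|$ for all independent sets $S$, then the same is true for all $S\subseteq V(G)$. Alon and Lubetzky \cite[Section 2.1]{al} used this to show that $a(G)\le\frac12$ implies $A(G)\le\frac12$. The standard proof, given there, passes from $S$ to $S\setminus N_G(S)$; this step is also familiar from the theory of critical independent sets \cite{zh}. We use the same argument and keep track of the surplus.

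Let $c(G)=\frac1{a(G)}-2$. By the definition of $a(G)$, this is the largest number such that
\[|N_G(I)|-|I|\ge c(G)\,|I|\qquad\textnormal{for every independent set $I$ of $G$.}\]
We always have $c(G)\ge-1$, and $c(G)\ge0$ if and only if $a(G)\le\frac12$.

\begin{lemma}\label{lem}
Every set $S\subseteq V(G)$, independent or not, satisfies
\[|N_G(S)|-|S|\ge c(G)\,|S\setminus N_G(S)|.\]
\end{lemma}

\begin{proof}
The set $I=S\setminus N_G(S)$ has no neighbor in $S$. Hence $I$ is independent, and $N_G(I)$ and $S\setminus I$ are disjoint subsets of $N_G(S)$. Thus $|N_G(S)|-|S|\ge|N_G(I)|-|I|\ge c(G)|I|$.
\end{proof}

For $Z\subseteq V(G\times H)$ we denote, as in \cite{t}, the neighborhoods in a single coordinate by
\begin{align*}
N^G(Z)&=\{(x',y)\,:\,(x,y)\in Z\textnormal{ for some $x$ with }xx'\in E(G)\},\\
N^H(Z)&=\{(x,y')\,:\,(x,y)\in Z\textnormal{ for some $y$ with }yy'\in E(H)\}.
\end{align*}
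The definition of the product says that $N_{G\times H}(Z)=N^H(N^G(Z))$. Apply Lemma~\ref{lem} to each section $\{x:(x,y)\in Z\}$ and sum over $y\in V(H)$, then do the same with the factors exchanged. This gives, for every $Z$,
\begin{equation}\label{step}
|N^G(Z)|-|Z|\ge c(G)\,|Z\setminus N^G(Z)|,\qquad
|N^H(Z)|-|Z|\ge c(H)\,|Z\setminus N^H(Z)|.
\end{equation}

\section{Proofs}\label{sec3}

Both theorems of \cite{t} follow directly from (\ref{step}). Subsection~\ref{subsec31} treats Question~\ref{weak}. The main theorem is proved in Subsection~\ref{subsec32}, which does not use Subsection~\ref{subsec31}.

\subsection{The bound on $i(G\times H)$}\label{subsec31}

\begin{theorem}[\cite{t}]\label{weakthm}
Any graphs $G$ and $H$ satisfy $i(G\times H)\le\max\{a(G),a(H)\}$.
\end{theorem}

\begin{proof}
Let $c=\min\{c(G),c(H)\}$, let $U$ be independent in $G\times H$, and put $T=N^G(U)$ and $T'=N^H(U)$. These two sets are disjoint, as a common element $(x,y)$ would yield adjacent vertices $(x',y)$ and $(x,y')$ in $U$. Since $|T|-|U|=|T\setminus U|-|U\setminus T|$, we get $|T\setminus U|\ge(1+c)|U\setminus T|$ from (\ref{step}), and likewise for $T'$. As $1+c\ge0$,
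\[|V(G\times H)|\ge|U|+|T\setminus U|+|T'\setminus U|\ge|U|+(1+c)\big(|U\setminus T|+|U\setminus T'|\big)\ge(2+c)|U|.\]
This is the claim, because $\frac1{2+c}=\max\{a(G),a(H)\}$.
\end{proof}

\subsection{The bound on $a(G\times H)$ and Question \ref{strong}}\label{subsec32}

\begin{theorem}[\cite{t}]\label{strongthm}
If at least one of $a(G)$ and $a(H)$ is at most $\frac12$, then
\[a(G\times H)\le\max\{a(G),a(H)\}.\]
\end{theorem}

\begin{proof}
By symmetry assume $a(H)\le a(G)$, so that $c(H)\ge0$ and $c(H)\ge c(G)$. Let $U$ be independent in $G\times H$, and put $T=N^G(U)$ and $W=N^H(T)=N_{G\times H}(U)$. As $U$ is disjoint from $W$, we have $T\setminus W\supseteq U\cap T$. So (\ref{step}) gives
\begin{align*}
|T|-|U|&\ge c(G)\,|U\setminus T|,\\
|W|-|T|&\ge c(H)\,|T\setminus W|\ge c(H)\,|U\cap T|\ge c(G)\,|U\cap T|.
\end{align*}
The sum of the two lines is $|W|-|U|\ge c(G)|U|$. Hence $c(G\times H)\ge c(G)$, that is, $a(G\times H)\le a(G)$.
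\end{proof}

For comparison, the sets $\hat A\cup C$ and $\hat B\cup M$ of \cite{t} are, respectively, $U\setminus T$ and a subset of $T\setminus W$. There one has to verify that the sections of $\hat B\cup M$ are independent, that their neighborhoods lie in $W$, and that they avoid the vertices counted in the first step. None of these checks arises above: the only argument about edges is Lemma~\ref{lem}, which concerns a single graph, and $|T|$ cancels.

\begin{corollary}[\cite{t}]\label{cor}
The equality $A(G)=a^*(G)$ holds for all graphs $G$.
\end{corollary}

\begin{proof}
If $a(G)\le\frac12$, then Theorem~\ref{strongthm} and induction give $i(G^{\times k})\le a(G^{\times k})\le a(G)$ for all $k$, so $A(G)\le a^*(G)$. If $a(G)>\frac12$, this inequality is trivial.

The reverse inequality is the result of \cite{bnr}; we recall its proof as presented in \cite{al}. Let $I$ attain $a(G)$. Take the vertices of $G^{\times k}$ that have a coordinate in $I\cup N_G(I)$, and whose first such coordinate lies in $I$. They form an independent set whose density tends to $\frac{|I|}{|I|+|N_G(I)|}$, so $A(G)\ge a(G)$. If $a(G)>\frac12$, some power $F$ of $G$ therefore has an independent set $J$ of density greater than $\frac12$. The vertices of $F^{\times k}$ with more than half of their coordinates in $J$ form an independent set, and its density tends to $1$ by the law of large numbers. Thus $A(G)=1$.
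\end{proof}

Since $A(G^{\times2})=A(G)$, we also obtain $a^*(G^{\times2})=a^*(G)$, the other form in which Question~\ref{strong} was asked in \cite{al}.

\section{Further consequences}\label{sec4}

As T\'oth pointed out, Corollary~\ref{cor} shows that $A(G)$ is rational and that a disjoint union satisfies $A(G\cup H)=\max\{A(G),A(H)\}$, which settles two problems of \cite{bnr}.

The inequalities (\ref{step}) also cover the case excluded from Theorem~\ref{strongthm}. The result is best stated in terms of $b(G)=1+c(G)=\frac{1-a(G)}{a(G)}$, the minimum of $|N_G(I)|/|I|$ over the nonempty independent sets $I$ of $G$.

\begin{corollary}
For all graphs $G$ and $H$,
\[b(G\times H)=\min\{b(G),\,b(H),\,b(G)b(H)\}.\]
\end{corollary}

\begin{proof}
Let $I$ and $J$ attain $b(G)$ and $b(H)$. The independent sets $I\times V(H)$, $V(G)\times J$ and $I\times J$ show that $b(G\times H)$ is at most each of the three terms. If $b(G)\ge1$ or $b(H)\ge1$, the lower bound follows from Theorem~\ref{strongthm}. Otherwise $c(G)$ and $c(H)$ are negative, so (\ref{step}) gives $|N^G(Z)|\ge b(G)|Z|$ and $|N^H(Z)|\ge b(H)|Z|$ for all $Z$. Hence $|N_{G\times H}(U)|=|N^H(N^G(U))|\ge b(G)b(H)|U|$ for all $U$.
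\end{proof}

In particular, the inequality of Theorem~\ref{strongthm} fails precisely when both $a(G)$ and $a(H)$ lie strictly between $\frac12$ and $1$, and in all other cases it is an equality.

\end{document}
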